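\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\la}{\lambda}
\newcommand{\PV}{\mathrm{PV}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conformal weights in LCA and PVA cohomology]
{Conformal weights in the cohomology of Lie conformal and Poisson vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B69; Secondary 17B63, 17B56}

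\begin{abstract}
We give a short proof of the theorem of Bakalov, De Sole and Kac that the energy operator $E$ on the variational cohomology of a conformal Poisson vertex superalgebra is diagonalizable, with no eigenvalues other than $0$ and $1$. The proof exhibits $E(E-1)$ as a coefficient of a product of two Lie derivatives. It does not use their assumption that the algebra is freely generated, so this assumption can also be removed from their finite dimensionality theorem.
\end{abstract}

\keywords{Poisson vertex superalgebras, Lie conformal superalgebras, variational PVA cohomology, energy operator, Cartan's formula.}

\maketitle

\section{Introduction}\label{sec:1}

The variational cohomology $H_{\PV}(\mc V,M)$ of a Poisson vertex superalgebra (PVA) $\mc V$ with coefficients in a module $M$ was introduced in \cite{DSK13}, building on the cohomology theory of Lie conformal superalgebras (LCA) \cite{BKV99,DSK09}. In low degrees it describes Casimir elements, derivations and first-order deformations, and it is a tool for computing the cohomology of vertex algebras \cite{BDSK21}. Its $n$-cochains are certain linear maps
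\begin{equation}\label{eq:1.1}
Y\colon\mc V^{\otimes n}\to M_n=M[\la_1,\dots,\la_n]/\langle D\rangle\,,
\qquad D=\partial+\la_1+\dots+\la_n\,,
\end{equation}
where $\langle D\rangle$ is the image of $D$.

When $\mc V$ and $M$ are conformal, the Virasoro element $L\in\mc V$ defines an \emph{energy operator} $E$ on cochains, which measures their conformal weight. The main theorem of Bakalov, De Sole and Kac \cite[Theorem 3.26]{BDSK20} asserts that
\begin{equation}\label{eq:1.2}
H_{\PV}(\mc V,M)=\Ker E\oplus\Ker(E-1)\,,
\end{equation}
provided that $\mc V$ is a superalgebra of differential polynomials. Their computations for the free boson, free fermion, affine and Virasoro PVA's all rest on it.

The proof in \cite{BDSK20}, which is the only one we know of, develops a method of \cite{BKV99}. It uses the \emph{basic} complex $\widetilde C$, whose cochains take values in $M[\la_1,\dots,\la_n]$. One first proves that every cochain lifts to a basic cochain, which is where free generators are needed, and that the kernel of the projection is $\partial\widetilde C$, a result of \cite{DSK13}. Cartan's formula shows that the cohomology of $\widetilde C$ has weight $0$, and hence that of $\partial\widetilde C$ has weight $1$ in positive degrees. Finally, one checks that the maps of the long exact sequence respect the energy operators, and follows an eigenvector through this sequence.

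In the present paper we obtain \eqref{eq:1.2} from Cartan's formula and a first-order Taylor expansion. Let $t$ be an indeterminate, and let $M^s$ be the module $M[t]$ with $\partial$ replaced by $\partial+s$. The Lie derivative along $L$ gives two maps of complexes,
\begin{equation}\label{eq:1.3}
C_{\PV}(\mc V,M^0)\xrightarrow{\ \mc L_t\ }C_{\PV}(\mc V,M^t)
\xrightarrow{\ \mc L_{-t}\ }C_{\PV}(\mc V,M^0)\,,
\end{equation}
both homotopic to zero. To first order in $t$, they are $t(E-1)$ and $-tE$. Therefore
\begin{equation}\label{eq:1.4}
\mc L_{-t}\,\mc L_t=-t^2E(E-1)+O(t^3)\,,
\end{equation}
so $E(E-1)$ is homotopic to zero, and \eqref{eq:1.2} follows (Theorem \ref{thm:main}).

This argument dispenses with the lifting lemma, the description of the kernel, the long exact sequence and the decomposition of cochains into eigenvectors. As a result, it applies to every conformal PVA, and equally to LCA's. The only fact we quote without proof is that the cochains form a complex, which is needed to state the theorem. As an application, we extend the finite dimensionality theorem \cite[Theorem 3.29]{BDSK20} to PVA's that are not freely generated (Theorem \ref{thm:fin}).

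The ingredients have well-known sources. Contractions, Lie derivatives and Cartan's formula for conformal algebras are due to Bakalov, Kac and Voronov \cite[Section 5]{BKV99}; see \cite{DSK09,BDSK20} for other versions. Shifting $\partial$ by a scalar is familiar from the Virasoro modules $M_{\Delta,\alpha}$ considered in \cite{BKV99}. The way we use the product \eqref{eq:1.4} is modeled on the Casimir operator argument of Whitehead and Chevalley--Eilenberg \cite{CE48}; see Remark \ref{rem:casimir}.

We work over a field $\mb F$ of characteristic $0$. Parity is denoted by $p$, and $\bar p=1-p$ is the reversed parity. Elements whose parity occurs in a formula are assumed homogeneous.

\section{Variational PVA cohomology}\label{sec:2}

In this section, we fix the definitions, with the conventions of \cite{BDSK20}, and prove Cartan's formula in the form that we need.

\subsection{Poisson vertex algebras and their modules}\label{sec:2.1}

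Let $\mc V$ be a unital commutative associative superalgebra with an even derivation $\partial$. Let $M$ be a module over this differential superalgebra, so that $\partial(am)=(\partial a)m+a\,\partial m$. Suppose we are given parity preserving bilinear operations $[a_\la b]\in\mc V[\la]$ and $a_\la m\in M[\la]$, and consider the following axioms ($a,b\in\mc V$, $m\in M$):
\begin{enumerate}[M1]
\item $(\partial a)_\la m=-\la\,a_\la m$, \quad $a_\la(\partial m)=(\partial+\la)(a_\la m)$;
\item $a_\la(b_\mu m)-(-1)^{p(a)p(b)}b_\mu(a_\la m)=[a_\la b]_{\la+\mu}m$;
\item $a_\la(bm)=[a_\la b]m+(-1)^{p(a)p(b)}b(a_\la m)$;
\item $(ab)_\la m=(e^{\partial\partial_\la}a)(b_\la m)+(-1)^{p(a)p(b)}(e^{\partial\partial_\la}b)(a_\la m)$.
\end{enumerate}
Here $(e^{\partial\partial_\la}a)$ is the operator $\sum_{k\ge0}\frac1{k!}(\partial^ka)\,\partial_\la^k$.

\begin{definition}
The algebra $\mc V$ is a \emph{PVA} if $[a_\la b]=-(-1)^{p(a)p(b)}[b_{-\la-\partial}a]$ and M1--M4 hold for $M=\mc V$, $a_\la b=[a_\la b]$. In this case, any $M$ satisfying M1--M4 is called a \emph{$\mc V$-module}. Omitting the products, together with M3 and M4, one gets the notions of an \emph{LCA} and of a module over it.
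\end{definition}

\subsection{The cohomology complex}\label{sec:2.2}

We write $v=a_1\otimes\dots\otimes a_n$. For an even operator $A$ on $\mc V$, we let $A^{[i]}v$ be the result of applying $A$ to the $i$-th factor. The value of a map \eqref{eq:1.1} on $v$ is written $Y_{\la_1,\dots,\la_n}(v)$, or just $Y(v)$. The parity $\bar p(Y)$ is defined by $\bar p(Y(v))=\bar p(Y)+\sum_i\bar p(a_i)$.

The space $C^n_{\PV}(\mc V,M)$ of \emph{$n$-cochains} is spanned by the homogeneous maps \eqref{eq:1.1} such that, for all $i$:
\begin{enumerate}[C1]
\item $Y(\partial^{[i]}v)=-\la_iY(v)$;
\item exchanging $(a_i,\la_i)$ with $(a_{i+1},\la_{i+1})$ multiplies $Y(v)$ by $(-1)^{\bar p(a_i)\bar p(a_{i+1})}$;
\item with only the $i$-th argument displayed, and $\epsilon=\bar p(Y)+\sum_{k<i}\bar p(a_k)$,
$$
Y(bc)=(-1)^{p(b)\epsilon}(e^{\partial\partial_{\la_i}}b)\,Y(c)
+(-1)^{p(c)(p(b)+\epsilon)}(e^{\partial\partial_{\la_i}}c)\,Y(b)\,.
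$$
\end{enumerate}
In particular, $C^0_{\PV}(\mc V,M)=M/\partial M$. The differential is
\begin{equation}\label{eq:d}
\begin{split}
(dY&)_{\la_0,\dots,\la_n}(a_0\otimes\dots\otimes a_n)
=\sum_{i=0}^n(-1)^{\gamma_i}\,{a_i}_{\la_i}
Y_{\la_0,\stackrel{i}{\check{\dots}},\la_n}(a_0\otimes\stackrel{i}{\check{\dots}}\otimes a_n)\\
&+\sum_{0\le i<j\le n}(-1)^{\gamma_{ij}}\,
Y_{\la_i+\la_j,\la_0,\stackrel{i}{\check{\dots}}\stackrel{j}{\check{\dots}},\la_n}
([{a_i}_{\la_i}a_j]\otimes a_0\otimes\stackrel{i}{\check{\dots}}\stackrel{j}{\check{\dots}}\otimes a_n)\,,
\end{split}
\end{equation}
where a check marks an omitted index and, with $q_i=\bar p(a_i)$ and $Q_i=\sum_{0\le k<i}q_k$,
\begin{equation}\label{eq:signs}
\gamma_i=q_i(\bar p(Y)+Q_i+1)+1\,,\qquad
\gamma_{ij}=\bar p(Y)+q_i(Q_i+1)+q_j(Q_j+q_i)\,.
\end{equation}
For every $\mc V$-module $M$, the map $d$ is odd, sends cochains to cochains, and satisfies $d^2=0$ \cite{DSK13}. The cohomology of this complex is, by definition, $H_{\PV}(\mc V,M)$. It is clear from the formulas that a homomorphism of modules induces a map of complexes. LCA cohomology is defined in the same way, without condition C3.

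\subsection{Shifted modules and Cartan's formula}\label{sec:2.3}

Let $t$ be an even indeterminate, and extend all linear maps $\mb F[t]$-linearly. For $s\in\mb Ft$, denote by $M^s$ the space $M[t]$, with the same product and $\la$-action, but with $\partial+s$ in place of $\partial$. This is again a $\mc V$-module. Indeed, the endomorphism $\partial$ of $M$ enters only the rule for $\partial(am)$ and the second identity of M1, and the shift changes the two sides of each by the same amount.

The symbols $\partial$ and $D$ will keep their original meaning. Thus, $n$-cochains with coefficients in $M^s$ take values in
$$
M[t,\la_1,\dots,\la_n]/\langle D+s\rangle\,.
$$
We regard $C_{\PV}(\mc V,M)$ as the subcomplex of $C_{\PV}(\mc V,M^0)$ formed by the cochains independent of $t$.

Fix an even element $L\in\mc V$. For $r=\pm t$, define the \emph{contraction}
\begin{equation}\label{eq:iota}
\begin{gathered}
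\iota_r\colon C^n_{\PV}(\mc V,M^s)\to C^{n-1}_{\PV}(\mc V,M^{s+r})\,,\\
(\iota_rY)_{\la_1,\dots,\la_{n-1}}(v)=(-1)^{\bar p(Y)+1}\,Y_{r,\la_1,\dots,\la_{n-1}}(L\otimes v)\,,
\end{gathered}
\end{equation}
with $\iota_r=0$ for $n=0$. It is well defined, because setting the first variable equal to $r$ turns the relation $D+s$ in $n$ variables into the relation $D+s+r$ in $n-1$ variables. We have $\bar p(\iota_rY)=\bar p(Y)+1$, and conditions C1--C3 for $\iota_rY$ are special cases of those for $Y$.

We define the \emph{Lie derivative} by
\begin{equation}\label{eq:lie}
\mc L_r=d\,\iota_r+\iota_r\,d\colon C^n_{\PV}(\mc V,M^s)\to C^n_{\PV}(\mc V,M^{s+r})\,.
\end{equation}
It commutes with $d$, since $d^2=0$. Let $L_r$ denote the $\la$-action of $L$ at $\la=r$, both on $\mc V[t]$ and on $M[t]$, and let $\tau_i^r$ denote the substitution $\la_i\mapsto\la_i+r$.

\begin{proposition}[Cartan's formula, cf.\ \cite{BKV99}]\label{prop:cartan}
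For\/ $Y\in C^n_{\PV}(\mc V,M^s)$, we have
\begin{equation}\label{eq:cartan}
(\mc L_rY)(v)=L_r\bigl(Y(v)\bigr)-\sum_{i=1}^n\tau_i^r\,Y(L_r^{[i]}v)\,.
\end{equation}
\end{proposition}

\begin{proof}
Put $y=\bar p(Y)$. Then $(\iota_rdY)(v)$ is $(-1)^y$ times the right side of \eqref{eq:d}, taken at $a_0=L$, $\la_0=r$. Since $q_0=1$, we have, modulo $2$,
$$
\gamma_0=y\,,\qquad \gamma_{0j}=y+1+q_j(q_1+\dots+q_{j-1})\,.
$$
Hence the terms with $i=0$ give the right side of \eqref{eq:cartan}, once C2 is used to move $[L_ra_j]$ to the $j$-th position.

The terms with $i\ge1$ correspond one to one to the terms of $(d\iota_rY)(v)$. The sign exponents of the latter are obtained from \eqref{eq:signs} by adding $1$ to $y$ and to every $Q_k$, so they are $\gamma_i$ and $\gamma_{ij}+1+q_i+q_j$. The extra summand $1+q_i+q_j=\bar p([{a_i}_{\la_i}a_j])$ disappears when we exchange $L$ and $[{a_i}_{\la_i}a_j]$ by C2. Corresponding terms then differ only in the prefactors $(-1)^y$ and $(-1)^{y+1}$ coming from \eqref{eq:iota}, so they cancel.
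\end{proof}

\section{Conformal weights in cohomology}\label{sec:3}

In this section, we prove the main theorem and deduce finite dimensionality of the cohomology.

\subsection{Virasoro element and the energy operator}\label{sec:3.1}

Write the $\la$-action of $L$ as $L_\la=\sum_{k\ge0}L_{(k)}\la^k/k!$.

\begin{definition}\label{def:conf}
A PVA $\mc V$ and a $\mc V$-module $M$ are \emph{conformal}, with even \emph{Virasoro element} $L\in\mc V$, if $[L_\la L]=(\partial+2\la)L+\frac c{12}\la^3$ for some $c\in\mb F$, the operator $L_{(1)}$ is diagonalizable on $\mc V$ and on $M$, and
\begin{equation}\label{eq:L0}
L_{(0)}=\partial\quad\text{on }\mc V\text{ and on }M\,.
\end{equation}
The eigenvalues of $L_{(1)}$ are called \emph{conformal weights}.
\end{definition}

In this subsection we assume only \eqref{eq:L0}. The \emph{energy operator} of \cite{BDSK20} is given by
\begin{equation}\label{eq:E}
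(EY)(v)=\Bigl(L_{(1)}+n+\sum_{i=1}^n\la_i\partial_{\la_i}\Bigr)Y(v)-\sum_{i=1}^nY(L_{(1)}^{[i]}v)\,.
\end{equation}
This formula makes sense for any linear map from $\mc V^{\otimes n}$ to $M[t,\la_1,\dots,\la_n]$. It also makes sense for maps to $M_n$: by M1 and \eqref{eq:L0} we have $[L_{(1)},\partial]=\partial$, so the operator in parentheses has commutator $D$ with $D$, and preserves $\langle D\rangle$.

\begin{theorem}\label{thm:main}
Let\/ $\mc V$ be a PVA and\/ $M$ a\/ $\mc V$-module. Suppose that they are conformal or, more generally, that an even element\/ $L\in\mc V$ satisfies \eqref{eq:L0}. Then:
\begin{enumerate}[(a)]
\item $E$ preserves\/ $C_{\PV}(\mc V,M)$ and commutes with\/ $d$.
\item There is a linear operator\/ $h$ of degree\/ $-1$ on\/ $C_{\PV}(\mc V,M)$ such that
$$
E(E-1)=dh+hd\,.
$$
\item $E$ is diagonalizable on\/ $H_{\PV}(\mc V,M)$, and each of its eigenvalues is\/ $0$ or\/ $1$.
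\end{enumerate}
The same statements hold for an LCA and its cohomology.
\end{theorem}

For the proof, we expand \eqref{eq:cartan} in $r$. We say that a linear map
$$
F\colon\mc V^{\otimes n}\to M[t,\la_1,\dots,\la_n]
$$
\emph{represents} $Y\in C^n_{\PV}(\mc V,M^s)$ if it reduces to $Y$ modulo $\langle D+s\rangle$. None of C1--C3 is imposed on $F$, so a representative is obtained simply by choosing its values on a basis. If $Y\in C^n_{\PV}(\mc V,M)$, we can choose $F$ independent of $t$.

\begin{lemma}\label{lem:expand}
For\/ $r=\pm t$ there is an\/ $\mb F[t]$-linear operator\/ $E_r$ on the space\/ $\Hom(\mc V^{\otimes n},M[t,\la_1,\dots,\la_n])$, congruent to\/ $E$ modulo\/ $t$, with the following property: if\/ $F$ represents\/ $Y\in C^n_{\PV}(\mc V,M^s)$, then\/ $(rE_r-r-s)F$ represents\/ $\mc L_rY$.
\end{lemma}

\begin{proof}
By \eqref{eq:L0}, we have $L_r=\partial+rN_r$ on $\mc V[t]$ and on $M[t]$, where $N_r\equiv L_{(1)}$ modulo $t$. Applying $\tau_i^r$ to C1 gives
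$$
\tau_i^rF(\partial^{[i]}v)\equiv-(\la_i+r)\,\tau_i^rF(v)\mod\langle D+s+r\rangle\,.
$$
So, by \eqref{eq:cartan}, $(\mc L_rY)(v)$ is the class of
$$
\Bigl(\partial+rN_r+\sum_{i=1}^n(\la_i+r)\,\tau_i^r\Bigr)F(v)-r\sum_{i=1}^n\tau_i^rF(N_r^{[i]}v)\,.
$$
This expression equals $DF(v)+r(E_rF)(v)$, where we set
$$
(E_rF)(v)=\Bigl(N_r+\sum_{i=1}^n\tau_i^r+\sum_{i=1}^n\la_i\frac{\tau_i^r-1}{r}\Bigr)F(v)
-\sum_{i=1}^n\tau_i^rF(N_r^{[i]}v)\,.
$$
By Taylor's formula, $\tau_i^r\equiv1$ and $(\tau_i^r-1)/r\equiv\partial_{\la_i}$ modulo $t$. Comparing with \eqref{eq:E}, we get $E_r\equiv E$. Finally, $D$ acts as $-r-s$ modulo $\langle D+s+r\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y\in C^n_{\PV}(\mc V,M)$, and let $F$ be a representative independent of $t$. We apply Lemma \ref{lem:expand} to the two maps in \eqref{eq:1.3}, that is, with $(s,r)=(0,t)$ and then with $(s,r)=(t,-t)$. We find that
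\begin{align}
\mc L_tY&\quad\text{is represented by}\quad t\,(E_t-1)F\,,\label{eq:first}\\
\mc L_{-t}\mc L_tY&\quad\text{is represented by}\quad -t^2E_{-t}(E_t-1)F\,.\label{eq:second}
\end{align}

(a) Let $W$ be the reduction of $(E_t-1)F$ modulo $\langle D+t\rangle$, so that $tW=\mc L_tY$ by \eqref{eq:first}. For $n\ge1$, eliminating $\la_n$ identifies the target of $W$ with $M[t,\la_1,\dots,\la_{n-1}]$, where multiplication by $t$ is injective. Hence $W$ inherits C1--C3 from $tW$. For $n=0$ these conditions are empty. Thus $W\in C^n_{\PV}(\mc V,M^t)$. If $W'$ is constructed in the same way from $dY$, then $t\,dW=d\mc L_tY=\mc L_tdY=tW'$, and so $dW=W'$, as $n+1\ge1$. Setting $t=0$ is a module homomorphism $M^t\to M$, which sends $W$ to $(E-1)Y$ and $W'$ to $(E-1)dY$. Therefore $EY$ is a cochain, and $dEY=EdY$.

(b) Taking the coefficient of $t^2$ is a module homomorphism $M^0\to M$, so it induces a map of complexes $\kappa$. By \eqref{eq:second} and \eqref{eq:lie},
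$$
E(E-1)Y=-\kappa\,\mc L_{-t}\mc L_tY=-\kappa\,(d\,\iota_{-t}+\iota_{-t}\,d)\,\mc L_tY\,.
$$
Since $\kappa$ and $\mc L_t$ commute with $d$, the claim holds with $h=-\kappa\,\iota_{-t}\,\mc L_t$.

(c) By (a) and (b), $E$ acts on $H_{\PV}(\mc V,M)$ and satisfies $E^2=E$ there. This gives \eqref{eq:1.2}.

For an LCA the proof is the same, with condition C3 omitted.
\end{proof}

\begin{remark}\label{rem:casimir}
For a Virasoro element $L$, the operators $L_{(0)},L_{(1)},L_{(2)}$ define an action of $\mathfrak{sl}_2$ on $M$. The coefficient of $t^2$ in $-L_{-t}L_t$ is its Casimir operator
$$
L_{(1)}^2-\tfrac12\bigl(L_{(0)}L_{(2)}+L_{(2)}L_{(0)}\bigr)=L_{(1)}(L_{(1)}-1)-\partial L_{(2)}\,,
$$
which acts on $M/\partial M$ as $E(E-1)$. Theorem \ref{thm:main}(b) is thus an analogue of the classical fact that the Casimir operator acts by zero on the cohomology of a semisimple Lie algebra \cite{CE48}.
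\end{remark}

\begin{remark}\label{rem:basic}
Eliminating $t$ by the substitution $t=-D$ identifies $C_{\PV}(\mc V,M^t)$ with the basic complex. This explains why free generators are not needed. The proof in \cite{BDSK20} has to construct a basic lift of $Y$, whereas the Lie derivative supplies a basic lift $W$ of $(E-1)Y$ for any $\mc V$.
\end{remark}

\subsection{Finite dimensionality}\label{sec:3.2}

For freely generated $\mc V$, the next statement is \cite[Theorem 3.29]{BDSK20}. We deduce it from Theorem \ref{thm:main} by the same count of conformal weights.

\begin{theorem}\label{thm:fin}
Let\/ $\mc V$ and\/ $M$ be conformal. Suppose that the differential superalgebra\/ $\mc V$ is generated, possibly with relations, by elements\/ $u_1,\dots,u_N$ whose conformal weights are positive rational numbers $($or positive reals, when\/ $\mb R\subset\mb F)$. Suppose also that\/ $M$ is finitely generated over this differential superalgebra. Then\/ $H^n_{\PV}(\mc V,M)$ is finite dimensional for every\/ $n\ge0$.
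\end{theorem}

\begin{proof}
Call an operator \emph{admissible} if it is diagonalizable with finite-dimensional eigenspaces. This property passes to invariant subspaces, quotients and finite direct sums.

We may assume that the $u_i$ have definite parity, and that the finitely many generators $m_j$ of $M$ are eigenvectors of $L_{(1)}$. The space $M[\la_1,\dots,\la_n]$ is spanned by the products of one $\partial^km_j$ with a monomial in the $\partial^\ell u_i$ and $\la_1,\dots,\la_n$. By M1 and M3, the operator $A=L_{(1)}+\sum_i\la_i\partial_{\la_i}$ acts on such a product by the sum of the weights of its factors, each $\partial$ and each $\la_i$ contributing $1$. By positivity, any given sum occurs for only finitely many products. Hence $A$ is admissible on $M[\la_1,\dots,\la_n]$, and so on $M_n$.

By C3 with $b=c=1$, a cochain vanishes when one of its arguments is $1$. By C1 and C3, it is then determined by its values on the $N^n$ tensors $u_{i_1}\otimes\dots\otimes u_{i_n}$. These values embed $C^n_{\PV}(\mc V,M)$ in a direct sum of $N^n$ copies of $M_n$. By \eqref{eq:E}, the operator $E$ corresponds on each copy to $A$ plus a constant. Therefore $E$ is admissible on $C^n_{\PV}(\mc V,M)$, and hence on $H^n_{\PV}(\mc V,M)$. By Theorem \ref{thm:main}, the latter is the sum of two eigenspaces of $E$.
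\end{proof}

\end{document}
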